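# Winning Coalgebras and Parity Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parity game defines a functor by a nested sequence of initial algebras and final coalgebras. Santocanale proved that, in the category of sets, this functor computes the deterministic winning strategies of the game. We give a short proof of his theorem. It rests on one observation: winning strategies are final among the one-step coalgebras of the game all of whose infinite plays are won. Applied to a game and to its predecessor, this observation yields both the fixed point equation and the coinduction principle, with no factorization of plays and no auxiliary delooping game. We also recover the description of the functors on sets that are definable by $\mu$-terms.

**Keywords:** parity games, winning strategies, initial algebras, final coalgebras, $\mu$-terms.

## 1. Introduction

An element of an inductive type can be pictured as a well-founded tree, and an element of a coinductive type as a tree with no constraint on its branches. When the two constructions are nested, some infinite branches are allowed and others are not. The main theorem of Santocanale's paper [11, §5] says which ones. A nested system of equations built from sums and products is a parity game, and its solution in sets consists of the deterministic winning strategies of the player who chooses in the sums. Our purpose is to give a simpler proof of this theorem, including its parameters and its naturality.

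The proof in [11] treats the passage between two visits to the highest region of the game as a single step. It introduces a delooping game, whose *atoms* describe these passages. It defines operations that cut and graft strategies along atoms, and checks that they are well defined and mutually inverse. In the coinductive case, it then builds a strategy from a coalgebra by factoring plays into atoms. Four further lemmas show that this construction is the unique coalgebra morphism.

We work instead with coalgebras whose steps are single moves. Such a coalgebra is a deterministic transition system, and the plays that can be performed from a state form a strategy. It follows at once that winning strategies are final among the systems that produce only won plays (Lemma 4.3). This holds for every game, whatever its colours, and needs no induction on the height. Used for a game and for its predecessor, it gives the fixed point equation by a formal argument. The coinductive case is then a direct consequence. The inductive case is a well-founded recursion, as in [11].

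The tools are classical. Lemma 4.3 adapts the usual proof that languages, with their derivatives [3], form a final automaton; see [10] for the general theory. The proof of Lemma 5.2 is modelled on that of Lambek's lemma [6]. Initiality of well-founded fixed points goes back to Osius [8]; see also [1]. Lemma 2.1 is the easy part of the Bekić property [7]. It appears in [11, §2.3], and we reprove it. Our contribution is the use of winning systems in place of the combinatorics of atoms.

Several later works are close to this subject. Hyvernat [4] uses Santocanale's theorem to study totality of programs. Urabe and Hasuo [12] model accepting runs of automata by alternating fixed points of functors, and Pradic and Price [9] relate fixed points of containers to parity games. Kori [5] studies coalgebras subject to a condition on infinite paths, in the setting of non-wellfounded proofs. The original proof is the only one we know of the full statement, and it is the one with which we compare.

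Section 2 fixes notation, and Section 3 recalls the definitions and states the theorem. Section 4 introduces winning systems. Section 5 proves the theorem and derives its consequence for $\mu$-terms, and Section 6 contains closing remarks. No result of [11] is assumed.

## 2. Notation and Preliminaries

### 2.1 Notation

For a graph $\partial_0,\partial_1:M\to P$, we let $M_p$ be the set of edges with source $p$. Paths are concatenated by juxtaposition, and $1_p$ is the empty path at $p$. A *tail* of an infinite path is obtained by removing a finite prefix.

Objects of $\mathrm{Set}^P$ are families of sets, and arrows are families of functions. We omit the index of a function when its argument determines it. For partially defined expressions, $a\simeq b$ means that either both sides are undefined, or both are defined and equal.

### 2.2 Algebras and Coalgebras

Let $K$ be an endofunctor. A morphism from a coalgebra $\beta:Y\to KY$ to a coalgebra $\zeta:Z\to KZ$ is an arrow $g:Y\to Z$ with $\zeta\circ g=Kg\circ\beta$. The coalgebra $\zeta$ is *final* if every coalgebra has exactly one morphism to it. Algebras and *initial* algebras are the dual notions.

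A *parameterized final coalgebra* of $H:\mathcal C\times\mathcal D\to\mathcal C$ is a functor $Z:\mathcal D\to\mathcal C$ together with arrows $ZE\to H(ZE,E)$, natural in $E$, each of which is a final $H(-,E)$-coalgebra. It is unique up to natural isomorphism. Parameterized initial algebras are defined dually.

**Lemma 2.1.** *Given $F:\mathcal D\to\mathcal C$ and $L:\mathcal C\times\mathcal D\to\mathcal D$, put*
$$H(X,Y)=(FY,\,L(X,Y)),\qquad KY=L(FY,Y).$$
*If $\zeta:Z\to KZ$ is a final $K$-coalgebra, then $(\mathrm{id},\zeta)$ is a final $H$-coalgebra on $(FZ,Z)$. The dual statement holds for initial algebras.*

*Proof.* Let $(a,b):(X,Y)\to H(X,Y)$ be a coalgebra. A morphism from it to $(\mathrm{id},\zeta)$ is a pair $(f,g)$ with
$$f=Fg\circ a,\qquad \zeta\circ g=L(f,g)\circ b.$$
Eliminating $f$ leaves $\zeta\circ g=Kg\circ(L(a,\mathrm{id})\circ b)$, which has exactly one solution by finality. For algebras, pass to the opposite categories. ∎

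## 3. Parity Games and Their Functors

The definitions of this section are those of [11].

**Definition 3.1.** A *parity game* $G$ of height $n\ge0$ consists of:

- a finite graph $\partial_0,\partial_1:M\to P$ of moves and positions;
- a height function $h:P\to\{1,\dots,n,\omega\}$, such that no move leaves a position of height $\omega$;
- a colouring $\kappa:\{1,\dots,n\}\to\{\mu,\nu\}$;
- an owner $\epsilon(p)\in\{\sigma,\pi\}$ for each position $p$ of finite height.

An infinite path is *won* (by player $\sigma$) if the greatest height that it visits infinitely often has colour $\nu$.

Removing or adding a finite prefix does not change whether a path is won. We write $P_n$, $P_{<n}$, $P_{\le n}$, $P_\omega$ for the sets of positions of the indicated heights. The same subscripts denote restrictions of $P$-indexed families of sets or functions, so that $X=(X_{<n},X_n,X_\omega)$.

For $p\in P_{\le n}$, define $\mathcal E_p:\mathrm{Set}^P\to\mathrm{Set}$ by
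$$\mathcal E_p(X)=\prod_{m\in M_p}X_{\partial_1m}\ \text{ if }\epsilon(p)=\pi,\qquad \mathcal E_p(X)=\coprod_{m\in M_p}X_{\partial_1m}\ \text{ if }\epsilon(p)=\sigma,$$
and let $\mathcal E_n=\langle\mathcal E_p\rangle_{p\in P_n}$.

If $n>0$, the *predecessor* $G'$ of $G$ is the game of height $n-1$ obtained by deleting the moves that leave $P_n$ and giving these positions height $\omega$. Its infinite paths are the infinite paths of $G$ that avoid $P_n$. Such a path is won in $G'$ exactly when it is won in $G$.

**Definition 3.2.** The functor $\|G\|:\mathrm{Set}^{P_\omega}\to\mathrm{Set}^{P_{\le n}}$ is specified by induction on $n$. For $n=0$ it is the unique functor to $\mathrm{Set}^\emptyset$. For $n>0$, consider
$$H(X,Y,E)=\bigl(\|G'\|(Y,E),\ \mathcal E_n(X,Y,E)\bigr),$$
with unknowns $(X,Y)\in\mathrm{Set}^{P_{<n}}\times\mathrm{Set}^{P_n}$ and parameter $E\in\mathrm{Set}^{P_\omega}$. Then $\|G\|$, when it exists, is the parameterized initial algebra of $H$ if $\kappa(n)=\mu$, and its parameterized final coalgebra if $\kappa(n)=\nu$.

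**Definition 3.3.** Let $E\in\mathrm{Set}^{P_\omega}$. A *deterministic winning strategy* from $p$, with labels in $E$, is a pair $(T,\lambda)$. Here $T$ is a nonempty prefix-closed set of finite paths from $p$ such that:

- **(S1)** if $\gamma\in T$ ends at $q\in P_{\le n}$, then $\gamma m\in T$ for every $m\in M_q$ when $\epsilon(q)=\pi$, and for exactly one $m\in M_q$ when $\epsilon(q)=\sigma$;
- **(S2)** every infinite path whose finite prefixes all lie in $T$ is won.

The function $\lambda$ assigns a label $\lambda(\gamma)\in E_q$ to each $\gamma\in T$ that ends at a position $q\in P_\omega$.

From now on we simply say *strategy*. Let $W_G(E)_p$ be the set of strategies from $p$. An arrow $e:E\to\tilde E$ acts on strategies by applying $e$ to their labels, and this makes $W_G$ a functor $\mathrm{Set}^{P_\omega}\to\mathrm{Set}^P$. A strategy from $p\in P_\omega$ is just one label, so we identify $W_G(E)_\omega$ with $E$. We put $\mathcal S_G(E)=W_G(E)_{\le n}$.

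**Theorem 3.4** (Santocanale). *For every parity game $G$, the functor $\mathcal S_G$ has the universal property that defines $\|G\|$. Thus $\|G\|$ exists, and $\|G\|(E)\cong\mathcal S_G(E)$ naturally in $E$.*

## 4. Winning Systems

**Definition 4.1.** A *$G$-system* is a family $X\in\mathrm{Set}^P$ of sets of *states*, with functions $c_p:X_p\to\mathcal E_p(X)$ for $p\in P_{\le n}$. A *$G$-morphism* between two systems is an arrow $f$ of $\mathrm{Set}^P$ such that $c_p\circ f_p=\mathcal E_p(f)\circ c_p$ for all $p\in P_{\le n}$.

For $x\in X_p$ and $m\in M_p$, let $x\cdot m\in X_{\partial_1m}$ be the $m$-component of $c_p(x)$. It is defined for every $m$ if $\epsilon(p)=\pi$, and for exactly one $m$ if $\epsilon(p)=\sigma$. Giving a partial operation of this kind is the same as giving the functions $c_p$.

We extend the operation to finite paths by $x\cdot1_p=x$ and $x\cdot m\gamma\simeq(x\cdot m)\cdot\gamma$. An arrow $f$ is then a morphism exactly when
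$$f(x)\cdot\gamma\simeq f(x\cdot\gamma)\qquad\text{for all }x\text{ and }\gamma.\tag{1}$$

**Definition 4.2.** An infinite path is *playable* from a state $x$ if $x\cdot\gamma$ is defined for each of its finite prefixes $\gamma$. A system is *winning* if every infinite path playable from one of its states is won.

By (1), if $f$ is a morphism, the same paths are playable from $x$ and from $f(x)$.

The strategies themselves form a system $W_G(E)$. For $S=(T,\lambda)$, we let $S\cdot m$ be defined when $m\in T$, and equal to the residual strategy
$$S\cdot m=\bigl(\{\gamma\mid m\gamma\in T\},\ \gamma\mapsto\lambda(m\gamma)\bigr).$$
By (S1), this defines functions $c_p$. *These functions are bijective.* Indeed, suppose we are given strategies $(T_m,\lambda_m)$ from $\partial_1m$, for all $m\in M_p$ or for one of them, according to the owner of $p$. The unique strategy with these residuals is given by $T=\{1_p\}\cup\bigcup_m mT_m$ and $\lambda(m\gamma)=\lambda_m(\gamma)$.

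Induction on the length of $\gamma$ shows that a strategy $S=(T,\lambda)$ is recovered from its transitions:
$$T=\{\gamma\mid S\cdot\gamma\text{ is defined}\},\qquad\lambda(\gamma)=S\cdot\gamma\quad\text{for }\gamma\in T\text{ ending in }P_\omega.\tag{2}$$
Hence $W_G(E)$ is winning, by (S2). Relabelling commutes with taking residuals, so each $W_G(e)$ is a morphism.

**Lemma 4.3.** *For each winning $G$-system $X$ and each arrow $e:X_\omega\to E$, there is exactly one $G$-morphism $u:X\to W_G(E)$ with $u_\omega=e$.*

*Proof.* By (1) and (2), such a morphism must send $x$ to the pair $(T,\lambda)$ given by
$$T=\{\gamma\mid x\cdot\gamma\text{ is defined}\},\qquad\lambda(\gamma)=e(x\cdot\gamma).\tag{3}$$
Conversely, define $u(x)$ by (3). The set $T$ is nonempty and prefix-closed. It satisfies (S1) because $X$ is a system, and (S2) because $X$ is winning. Clearly $u_\omega=e$. Finally, $x\cdot m\gamma\simeq(x\cdot m)\cdot\gamma$ gives $u(x)\cdot m\simeq u(x\cdot m)$. ∎

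## 5. Strategies as Fixed Points in the Category of Sets

### 5.1 Proof of the Main Theorem

Let $G$ have height $n>0$. Fix $E$ and put $W=W_G(E)$. Subscripts always refer to heights in $G$. Until we come to naturality, all systems have $X_\omega=E$, and all morphisms are required to be the identity on $E$.

For $Y\in\mathrm{Set}^{P_n}$, let
$$RY=W_{G'}(Y,E)=(\mathcal S_{G'}(Y,E),\,Y,\,E),\qquad KY=\mathcal E_n(RY).$$
Thus $RY$ is a winning $G'$-system, and $K$ is an endofunctor of $\mathrm{Set}^{P_n}$. We shall show that $W_n$ carries its initial algebra or its final coalgebra, according to $\kappa(n)$.

A $G$-system is a $G'$-system $X$ together with one more arrow, $c_n:X_n\to\mathcal E_n(X)$. In particular, *a coalgebra $\beta:Y\to KY$ is exactly what is needed to make $RY$ a $G$-system.* We denote this system by $(RY,\beta)$.

**Lemma 5.1.**

1. *The assignment $g\mapsto Rg$ is a bijection from the $K$-coalgebra morphisms $(Y,\beta)\to(Z,\zeta)$ to the $G$-morphisms $(RY,\beta)\to(RZ,\zeta)$.*
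2. *In $(RY,\beta)$, every playable path that visits $P_n$ only finitely often is won.*

*Proof.* By Lemma 4.3 for $G'$, every $G'$-morphism $f:RY\to RZ$ equals $Rg$ for a unique $g$, namely $g=f_n$. It is a $G$-morphism exactly when $\zeta\circ g=\mathcal E_n(Rg)\circ\beta$, that is, when $g$ is a coalgebra morphism. For the second claim, such a path has a tail that is playable in the winning $G'$-system $RY$. ∎

After forgetting $c_n$, the system $W$ is a winning $G'$-system. Lemma 4.3 for $G'$ therefore gives a unique $G'$-morphism
$$\eta:W\to RW_n\quad\text{with }\eta_n=\mathrm{id}.$$
We define
$$\zeta=\mathcal E_n(\eta)\circ c_n:W_n\to KW_n.$$

**Lemma 5.2.** *The arrow $\eta$ is an isomorphism of $G$-systems $W\to(RW_n,\zeta)$, and $\zeta$ is invertible.*

*Proof.* The definition of $\zeta$ says that $\eta$ is a $G$-morphism.

The system $(RW_n,\zeta)$ is winning. Indeed, a playable path that avoids $P_n$ is won by Lemma 5.1(2). Any other playable path has a tail playable from a state $S=\eta(S)$ of height $n$. This tail is also playable from $S$ in $W$, so it is won.

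Lemma 4.3 for $G$ now gives a morphism $\rho:(RW_n,\zeta)\to W$, and its uniqueness clause gives $\rho\circ\eta=\mathrm{id}$. In particular $\rho_n=\mathrm{id}$. Hence $(\eta\circ\rho)_n=\mathrm{id}$, and $\eta\circ\rho=\mathrm{id}$ by Lemma 5.1(1). Since $\eta$ and $c_n$ are invertible, so is $\zeta$. ∎

**Proposition 5.3.** *If $\kappa(n)=\nu$, then $\zeta$ is a final $K$-coalgebra.*

*Proof.* Every path that visits $P_n$ infinitely often is won. By Lemma 5.1(2), every system $(RY,\beta)$ is therefore winning, so it has exactly one morphism to $W\cong(RW_n,\zeta)$. By Lemma 5.1(1), there is exactly one coalgebra morphism $(Y,\beta)\to(W_n,\zeta)$. ∎

**Proposition 5.4.** *If $\kappa(n)=\mu$, then $\zeta^{-1}$ is an initial $K$-algebra.*

*Proof.* For states $S,S'$ of $W$ of height $n$, write $S'\prec S$ if $S'=S\cdot\gamma$ for some nonempty path $\gamma$. An infinite descending chain would give a playable path that visits $P_n$ infinitely often. Such a path is not won, whereas $W$ is winning. So $\prec$ is well founded.

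Given an algebra $\alpha:KY\to Y$, an arrow $g:W_n\to Y$ is an algebra morphism exactly when
$$g(S)=\alpha\bigl(Kg(\zeta(S))\bigr)\qquad\text{for all }S.\tag{4}$$
The components of $\zeta(S)$ are the $G'$-strategies $\eta(S\cdot m)$. By (3), their labels have the form $S\cdot m\gamma$, with $\gamma$ possibly empty. The function $Kg$ applies $g$ to the labels of height $n$ and changes nothing else. Thus the right side of (4) is computed from the values of $g$ on states $S'\prec S$ alone. By well-founded recursion, (4) has exactly one solution. ∎

*Proof of Theorem 3.4.* We use induction on $n$, the case $n=0$ being trivial. For $n>0$, we may take $\|G'\|=\mathcal S_{G'}$ in Definition 3.2.

Apply Lemma 2.1 to $F=\mathcal S_{G'}(-,E)$ and $L=\mathcal E_n(-,-,E)$. By Propositions 5.3 and 5.4, the arrow $(\mathrm{id},\zeta)$ on $(FW_n,W_n)$ is a final $H(-,-,E)$-coalgebra if $\kappa(n)=\nu$, and the inverse of an initial algebra if $\kappa(n)=\mu$. We transport this structure along the isomorphism
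$$\eta_{\le n}:\mathcal S_G(E)\to(FW_n,W_n).$$

It remains to see that $\eta$ and $\zeta$ are natural in $E$. Let $e:E\to\tilde E$ and $w=W_G(e)$, and let $\tilde\eta$ be the arrow $\eta$ for $\tilde E$. The $G'$-morphisms $\tilde\eta\circ w$ and $W_{G'}(w_n,e)\circ\eta$ both restrict to $(w_n,e)$ on $P_n\cup P_\omega$. By Lemma 4.3 they are equal, so $\eta$ is natural. The arrow $c_n$ is natural because $w$ is a $G$-morphism. Hence $\zeta=\mathcal E_n(\eta)\circ c_n$ is natural too. ∎

**Example 5.5.** Take two positions $a,b$ of heights $1,2$, both owned by $\sigma$, with one move from each position to each position. Recording the targets of the moves identifies a strategy from $b$ with an infinite word over $\{a,b\}$.

If $\kappa(1)=\mu$ and $\kappa(2)=\nu$, then $KY\cong a^*b\times Y$. Its final coalgebra consists of the words with infinitely many letters $b$, and $\zeta$ cuts such a word after its first $b$. If the colours are exchanged, then $KY\cong\{a^\omega\}+a^*b\times Y$. Its initial algebra consists of the words with finitely many letters $b$, and their number decreases along $\prec$.

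### 5.2 Functors Definable by $\mu$-Terms

In [11], Theorem 3.4 serves to describe the functors on sets that $\mu$-terms denote. We derive this description too, using the customary translations between terms and games [2, 11].

The *$\mu$-terms* are built from variables by finite conjunctions, finite disjunctions and the binders $\mu_x$ and $\nu_x$. A term $s$ with free variables in a finite set $V$ denotes a functor $\|s\|:\mathrm{Set}^V\to\mathrm{Set}$, provided the required fixed points exist. The five constructions are interpreted as projections, products, coproducts, parameterized initial algebras and parameterized final coalgebras.

The last four operations are computed separately for each value of the parameters. By induction on terms, capture-avoiding substitution therefore denotes composition, and unused variables can be added to $V$ or removed from it.

**Corollary 5.6.** *Every $\mu$-term has a denotation in sets. Up to natural isomorphism, the functors $\mathrm{Set}^V\to\mathrm{Set}$ so obtained are exactly the functors $W_G(-)_p$, where $G$ is a parity game with $P_\omega=V$ and $p\in P$.*

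*Proof.* Consider first a game with exactly one position $p_k$ of each height $k\le n$. Let $W^k$ be the strategy functor of its iterated predecessor of height $k$. Its arguments are indexed by $V_k=V\cup\{p_{k+1},\dots,p_n\}$, and each $W^0_p$ is a projection. The natural isomorphisms $\zeta$ and $\eta$ of Section 5.1 give
$$W^k_{p_k}\cong\kappa(k)_{p_k}.\ \mathcal E_{p_k}(W^{k-1}),\qquad W^k_p\cong W^{k-1}_p\bigl[W^k_{p_k}/p_k\bigr],\tag{5}$$
where we use the notation of terms for fixed points and composition of functors.

*From games to terms.* Given any game, list its positions of finite height in nondecreasing order of height. Give the $k$-th position height $k$, and give this height the colour of the old height of that position. The won paths are unchanged, and hence so are the strategies. Now (5) produces a term for every $W^k_p$, by induction on $k$.

*From terms to games.* Given $s$, rename its bound variables so that they are distinct and lie outside $V$. List the occurrences of its non-variable subterms as $s_1,\dots,s_n$, each after its own proper subterms. If $s_k$ is $\mu_x.t$ or $\nu_x.t$, let $p_k=x$ and let $\kappa(k)$ be its binder. Otherwise let $p_k$ be fresh and let $\kappa(k)=\mu$. Give $p_k$ height $k$, and put $P_\omega=V$.

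Every subterm occurrence $t$ now has a position $[t]$, given by $[s_k]=p_k$ and $[x]=x$. Add a move $p_k\to[t]$ for each immediate subterm occurrence $t$ of $s_k$. Give $p_k$ to $\pi$ if $s_k$ is a conjunction, and to $\sigma$ otherwise.

Call an occurrence $t$ *exposed at stage $k$* if it is a variable or one of $s_1,\dots,s_k$, and is not properly contained in any of $s_1,\dots,s_k$. Its free variables then lie in $V_k$. We prove by induction on $k$ that, for such $t$, the functor $\|t\|$ exists and is isomorphic to $W^k_{[t]}$.

For $k=0$, both functors are the same projection. For $k>0$, the immediate subterms of $s_k$ are exposed at stage $k-1$, so $\mathcal E_{p_k}(W^{k-1})$ is the product or coproduct of their denotations. There are three cases.

- If $t=s_k$ begins with a binder, the first formula of (5) is the definition of $\|t\|$.
- If $t=s_k$ is a conjunction or a disjunction, then $\mathcal E_{p_k}(W^{k-1})\cong\|t\|$ does not depend on $p_k$. The initial algebra of a constant functor is its value, so the first formula applies again.
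- If $t\ne s_k$, then $t$ is exposed at stage $k-1$ and $p_k$ is not free in it. The second formula of (5) gives the claim.

Finally, $s$ itself is exposed at stage $n$. ∎

## 6. Conclusions

The functor of a parity game is defined by one universal property for each height. Theorem 3.4 and Lemma 4.3 show that, in sets, it is also described by a single one: together with its parameters, $\|G\|(E)$ is the final winning $G$-system over $E$. Establishing this property for strategies first is what makes the proof short, since it involves only single moves.

The proof of Theorem 3.4 does not use finiteness of the graph. It applies unchanged to arbitrary sets of positions and moves with finitely many heights, and hence to equations with infinite sums and products. It also uses no general existence theorem for initial algebras or final coalgebras. The results of [11] about categories other than sets are separate statements, which we have neither used nor reproved.
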